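\documentclass[leqno]{article}
\usepackage{amssymb,amsthm,amsmath,esint,enumitem}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\fR}{\mathfrak R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\setlist[enumerate]{label=(\roman*)}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Degenerate parabolic equations with flux boundary conditions:\\ well-posedness in any dimension by relaxation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $u_t+\dv f(u)=\Delta\phi(u)$ in a bounded, piecewise smooth domain of $\R^d$, when the total flux through the boundary is a prescribed monotone function of $u$. The function $\phi$ may be constant on infinitely many intervals, and $f$ is not assumed to be genuinely nonlinear. We prove that entropy solutions exist, are unique and are the limits of viscous approximations. For the zero-flux condition, this answers the uniqueness question left open in dimension $d\ge2$ by B.~Andreianov and M.~Karimou Gazibo (\emph{Z. Angew. Math. Phys.}, 2013). The proof uses the relaxation operator of N.~Forcadel, C.~Imbert and R.~Monneau for Hamilton-Jacobi equations. Truncated on each interval where $\phi$ is constant, this operator gives the effective boundary condition and yields the compactness of approximate solutions.
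\end{abstract}

\section{Introduction}

A convection-diffusion equation whose diffusion vanishes on whole intervals of values is parabolic in one part of the domain and hyperbolic in the other, and these parts depend on the solution. A condition on the flux through the boundary can therefore be attained at some points and altered by a boundary layer at others. The basic example is the zero-flux condition, which describes sedimentation in a closed vessel.

B.~Andreianov and M.~Karimou Gazibo \cite{AG1} defined entropy solutions of the zero-flux problem. They constructed them in every dimension for genuinely nonlinear fluxes, and they proved uniqueness in dimension one. They left uniqueness in higher dimension open and, to our knowledge, it has remained so. The obstacle is the lack of a strong boundary trace for the total flux.

In this article we solve this problem in piecewise $C^2$ domains. We also remove the nonlinearity assumption and allow general monotone flux conditions. Our starting point is that boundary entropy inequalities have the same structure as the weak viscosity inequalities of Hamilton-Jacobi equations. They can thus be improved by the relaxation procedure of N.~Forcadel, C.~Imbert and R.~Monneau \cite{FIM}.

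\subsection{Degenerate parabolic equations posed on domains}

Let $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\partial\Omega$, and let $e(x)$ be the \emph{inward} unit normal. We consider
\begin{equation}\label{eq:main}
\begin{cases}
u_t+\dv\big(f(u)-\nabla\phi(u)\big)=0&\text{in }Q,\\
\big(f(u)-\nabla\phi(u)\big)\cdot e=F_0(x,u)&\text{on }\Sigma,\\
u(0,\cdot)=u_0&\text{in }\Omega,
\end{cases}
\end{equation}
with $u_0$ in $X:=\{v\in L^1(\Omega):0\le v\le1\}$. The inward convective flux
\[H(x,k):=f(k)\cdot e(x)\]
plays the role of the Hamiltonian. The following assumptions are in force in the whole article.
\begin{enumerate}[label=(A\arabic*)]
\item $\Omega\subset\R^d$ is a bounded Lipschitz domain. Its boundary is the disjoint union of a part $\Gamma$ of class $C^2$ and of a compact set $S$ of zero capacity. The latter means that there are $\omega_j\in C^1_c(\R^d;[0,1])$, equal to $1$ near $S$, with $\|\omega_j\|_{H^1}\to0$.
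\item $f\colon[0,1]\to\R^d$ is Lipschitz continuous, and $\phi\colon[0,1]\to\R$ is continuous and non-decreasing.
\item $F_0\colon\Gamma\times[0,1]\to\R$ is bounded, continuous and non-increasing in its second variable. Moreover $F_0(x,0)\ge H(x,0)$ and $F_0(x,1)\le H(x,1)$.
\end{enumerate}
Assumption (A1) covers $C^2$ domains, polyhedra and cylinders. The inequalities in (A3) make $[0,1]$ invariant.

We set $U=\phi(u)$ and use the same letter for its trace on $\Sigma$. \emph{Test functions} are elements of $C^1_c((0,T)\times\overline\Omega)$. With $\Phi(\xi,k)=\one_{\xi>k}(f(\xi)-f(k))$, we define for $k\in[0,1]$
\begin{align*}
\cE_k^+(\psi)&=\int_Q(u-k)^+\psi_t+\big[\Phi(u,k)-\nabla(U-\phi(k))^+\big]\cdot\nabla\psi,\\
\cE_k^-(\psi)&=\int_Q(k-u)^+\psi_t+\big[\Phi(k,u)-\nabla(\phi(k)-U)^+\big]\cdot\nabla\psi.
\end{align*}

\begin{defi}[Entropy solutions]\label{d:sol}
Let $u\colon Q\to[0,1]$ be measurable, with $U\in L^2(0,T;H^1(\Omega))$ and $\operatorname*{ess\,lim}_{t\to0}\|u(t)-u_0\|_{L^1}=0$. It is an \emph{entropy solution} of \eqref{eq:main} if there exists $\lambda\in L^\infty(\Sigma)$, called its \emph{influx}, such that:
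\begin{enumerate}
\item $\int_Q u\psi_t+(f(u)-\nabla U)\cdot\nabla\psi+\int_\Sigma\lambda\psi=0$ for all test functions $\psi$;
\item $\lambda\in F_0(x,\phi^{-1}(U))$ a.e. on $\Sigma$;
\item $\cE^\pm_k(\psi)+\int_\Sigma(F_0-H)^\pm(x,k)\,\psi\ge0$ for all $k\in[0,1]$ and all test functions $\psi\ge0$.
\end{enumerate}
\end{defi}

If $\phi$ is strictly increasing, then (i) and (ii) define the usual weak solutions, and (iii) follows from them by Lemma~\ref{l:chain}.

\begin{theo}[Well-posedness]\label{t:main}
For every $u_0\in X$, problem \eqref{eq:main} has a unique entropy solution $u$. It belongs to $C([0,T];L^1(\Omega))$. If $\hat u$ is the solution with datum $\hat u_0$, then
\[\int_\Omega(u(t)-\hat u(t))^+\le\int_\Omega(u_0-\hat u_0)^+\quad\text{for all }t\in[0,T].\]
\end{theo}

The case $F_0=0$ answers the question of \cite{AG1}. We state it with the definition used there.

\begin{cor}[The zero-flux problem]\label{c:zero}
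Let $d\ge1$, $f(0)=f(1)=0$ and $u_0\in X$. There is exactly one measurable $u\colon Q\to[0,1]$ with $\phi(u)\in L^2(0,T;H^1(\Omega))$ such that
\[\int_Q|u-k|\psi_t+\sgn(u-k)\big(f(u)-f(k)-\nabla\phi(u)\big)\cdot\nabla\psi+\int_\Sigma|f(k)\cdot e|\,\psi+\int_\Omega|u_0-k|\psi(0,\cdot)\ge0\]
for all $k\in[0,1]$ and all non-negative $\psi\in C^1_c([0,T)\times\overline\Omega)$.
\end{cor}

\begin{theo}[Vanishing viscosity]\label{t:vv}
Let $u^\eps$ be the solution of \eqref{eq:main} with $\phi$ replaced by $\phi_\eps(k)=\phi(k)+\eps k$. Then $u^\eps\to u$ in $C([0,T];L^1(\Omega))$ as $\eps\to0$.
\end{theo}

\subsection{The relaxed boundary condition}

We freeze $x\in\Gamma$ and omit it. Following \cite{FIM}, we set for $p\in[0,1]$
\[\underline RF_0(p)=\max_{[p,1]}\,(F_0\wedge H),\qquad\overline RF_0(p)=\min_{[0,p]}\,(F_0\vee H),\qquad
\fR F_0=\begin{cases}\underline RF_0&\text{where }F_0\ge H,\\ \overline RF_0&\text{where }F_0\le H.\end{cases}\]
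A boundary layer can only connect states with the same value of $\phi$. This suggests the truncation
\begin{equation}\label{eq:relax}
\fR_\phi F_0(p):=F_0(b)\vee\big(\fR F_0(p)\wedge F_0(a)\big),\qquad\text{where }[a,b]=\phi^{-1}(\phi(p)).
\end{equation}
It equals $F_0$ if $\phi$ is strictly increasing, and $\fR F_0$ if $\phi$ is constant.

\begin{theo}[Relaxed boundary condition]\label{t:relax}
Definition~\ref{d:sol} gives the same solutions if $F_0$ is replaced by $\fR_\phi F_0$ in (iii).
\end{theo}

A pointwise form of the relaxed condition is given in Proposition~\ref{p:strong}.

\subsection{Comments}

\paragraph{The role of relaxation.}
Three ideas of \cite{FIM} are used. First, moving the test parameter over an interval turns a weak boundary inequality into a strong one (Proposition~\ref{p:strong}). Second, the expression of $\fR F_0$ through Godunov's flux identifies the boundary layers that serve as barriers for the viscous problem (Proposition~\ref{p:stat}). Third, the relaxed function is locally constant where it differs from $H$, so that it suffices to test at the ends of its plateaus. We extend this last reduction from slopes to probability measures (Lemma~\ref{l:measure}). This extension is what replaces genuine nonlinearity.

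\paragraph{The diffusive flux.}
As in \cite{AB,AG1}, we compare a general solution with stationary ones only. We show that for a stationary solution $v$, the normal derivative of $\phi(v)$ has a strong trace in every dimension (Proposition~\ref{p:normal}). The difficult boundary points are those where $\phi(v)$ equals a level $z$ at which $\phi$ is flat. There we treat $(\phi(v)-z)^+$ and $(\phi(v)-z)^-$ separately. Each solves a Neumann problem whose source is an entropy measure, and the interior part of this measure disappears under blow-up.

\paragraph{Scope.}
The proof uses that the diffusion is isotropic and that $F_0$ does not depend on time. Lipschitz domains that do not satisfy (A1) are not covered.

\subsection{Review of literature and known results}

\paragraph{Hyperbolic equations.}
The Dirichlet problem goes back to C.~Bardos, A.-Y.~Le Roux and J.-C.~N\'ed\'elec \cite{BLN}. Strong boundary traces were obtained by A.~Vasseur \cite{V} and E.~Panov \cite{P}. R.~B\"urger, H.~Frid and K.~H.~Karlsen \cite{BFK} solved the zero-flux problem for genuinely nonlinear fluxes. B.~Andreianov and K.~Sbihi \cite{AS} treated general monotone conditions and described the effective condition through Godunov's flux. For constant $\phi$, uniqueness and Theorem~\ref{t:relax} are essentially due to them. Their convergence results require additional assumptions that provide compactness.

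\paragraph{Degenerate parabolic equations.}
J.~Carrillo \cite{C} extended the doubling of variables to these equations and solved the homogeneous Dirichlet problem; see \cite{MPT,MV} for general Dirichlet data. Flux conditions were studied in dimension one in \cite{BEK}. B.~Andreianov and F.~Bouhsiss \cite{AB} treated the Neumann problem without hyperbolic degeneracy, by comparison with regular stationary solutions. In \cite{AG1} this method is applied when $\phi$ is flat on one interval, and the required regularity is then proved for $d=1$. An effective boundary condition is proposed in \cite{AG2} under an assumption of trace regularity. H.~Frid and Y.~Li \cite{FL} impose zero flux on a part of the boundary across which there is no diffusion.

\paragraph{Hamilton-Jacobi equations.}
Effective boundary conditions were identified by C.~Imbert and R.~Monneau \cite{IM} for quasi-convex Hamiltonians and by J.~Guerand \cite{G} for non-convex ones. The formulas used here come from \cite{FIM}, where the link with conservation laws is pointed out.

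\subsection{Organisation of the article}

Section~\ref{s:relax} studies the operator $\fR_\phi$. Section~\ref{s:traces} describes boundary traces and proves Theorem~\ref{t:relax}. Section~\ref{s:normal} deals with the normal derivative of stationary solutions, and Section~\ref{s:kato} with Kato's inequality up to the boundary. The other main results are proved in Section~\ref{s:wp}.

\paragraph{Notation.}
We write $\wedge$ and $\vee$ for minimum and maximum, and $r^\pm=(\pm r)\vee0$. The surface measure on $\Sigma$ is $\sigma$. A \emph{flat interval} is a set $\phi^{-1}(z)=[a,b]$ with $a<b$, and $z$ is its \emph{level}. The set $E$ of these levels is at most countable. We put
\[F=\fR_\phi F_0,\qquad h(\xi,k)=\one_{\xi>k}\big(H(\xi)-H(k)\big),\qquad s_\eta(r)=1\wedge(r^+/\eta).\]
A function $w$ tends to $\ell$ \emph{in mean} at $P\in\Sigma$ if $\fint_{Q\cap B_r(P)}|w-\ell|\to0$ as $r\to0$. A set is \emph{negligible at $P$} if its indicator function tends to $0$ in mean. The same words are used for functions of $x$ only. In statements at a given boundary point, $H$, $h$, $F_0$ and $F$ are frozen at that point.

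\section{The relaxation operator on flat intervals}\label{s:relax}

In this section $x\in\Gamma$ and a flat interval $[a,b]$ are fixed. Extend $H$ and $F_0$ continuously to $\R$ so that $H$ is coercive, $F_0$ is non-increasing and $F_0(-\infty)=+\infty$. By (A3), the extrema defining $\underline RF_0(p)$ and $\overline RF_0(p)$ are unchanged when taken over $[p,+\infty)$ and $(-\infty,p]$. Hence $\fR F_0$ is the function studied in \cite{FIM}, and we can use the following facts \cite[Lemma~2.3, Corollary~2.6, Theorem~1.7]{FIM}.

The function $\fR F_0$ is continuous and non-increasing, and lies between $H$ and $F_0$. It is locally constant on $\{\fR F_0\ne H\}$. For each $p$ there is $q\in\R$ such that
\begin{equation}\label{eq:god}
\fR F_0(p)=F_0(q)=G(q,p),\qquad\text{where}\quad G(q,p)=\begin{cases}\max_{[p,q]}H&\text{if }p\le q,\\ \min_{[q,p]}H&\text{if }p\ge q.\end{cases}
\end{equation}

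\begin{lem}[Properties of $F=\fR_\phi F_0$]\label{l:F}\leavevmode
\begin{enumerate}
\item On $[a,b]$, $F$ is continuous and non-increasing, and lies between $H$ and $F_0$. It is constant on each connected component of $[a,b]\cap\{F\ne H\}$.
\item For $k\in[a,b]$, there are $k^*\in[k,b]$ and $k_*\in[a,k]$ such that
\[F_0(k^*)\vee G(k^*,k)\le(F\vee H)(k),\qquad F_0(k_*)\wedge G(k_*,k)\ge(F\wedge H)(k).\]
\item Let $p\in[a,b]$. If $\ell\le H(p)\wedge F_0(a)$ and $\ell\le F_0\vee H$ on $[a,p]$, then $\ell\le F(p)$. If $\ell\ge H(p)\vee F_0(b)$ and $\ell\ge F_0\wedge H$ on $[p,b]$, then $\ell\ge F(p)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The number $F(p)$ is the projection of $\fR F_0(p)$ on $[F_0(b),F_0(a)]$, and this interval contains $F_0(p)$. The first sentence follows. Suppose that $F(p)\ne H(p)$. Then either $\fR F_0(p)\ne H(p)$, or $\fR F_0(p)\notin[F_0(b),F_0(a)]$. In both cases $F$ is constant near $p$ in $[a,b]$.

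(ii) Take $q$ as in \eqref{eq:god} with $p=k$. If $q\le k$, then $F(k)=F_0(q\vee a)\ge F_0(k)$ and we choose $k^*=k$. If $q>k$, we choose $k^*=q\wedge b$, and
\[F(k)=F_0(k^*)\ge F_0(q)=G(q,k)\ge G(k^*,k).\]
The construction of $k_*$ is symmetric.

(iii) Since $\ell\le F_0$ on $[0,a]$, we have $\ell\le\overline RF_0(p)$. If $F_0(p)\le H(p)$, this reads $\ell\le\fR F_0(p)$. Otherwise $\ell\le H(p)\le\fR F_0(p)$. Thus $\ell\le\fR F_0(p)\wedge F_0(a)\le F(p)$. The second statement is symmetric.
\end{proof}

We call $k\in[a,b]$ a \emph{contact point} if $F(k)=H(k)$. The next lemma is modelled on the reduction to characteristic points in \cite[Proposition~3.9]{FIM}.

\begin{lem}[Reduction to contact points for measures]\label{l:measure}
Let $\nu$ be a probability measure on $[a,b]$ such that $\lambda:=\int H\,d\nu$ belongs to $[F_0(b),F_0(a)]$. Assume that
\[\int h(\xi,k)\,d\nu(\xi)\le0\quad\text{and}\quad\int h(k,\xi)\,d\nu(\xi)\le0\quad\text{for every contact point }k.\]
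Then $\iint h(\xi,k)\,d\nu(\xi)\,d\nu(k)\le0$.
\end{lem}
\begin{proof}
\textsc{Step 1: from contact points to all points.} We claim that for every $k\in[a,b]$,
\begin{equation}\label{eq:upper}
\int_I(H-F(k))\,d\nu\le0\le\int_{[a,b]\setminus I}(H-F(k))\,d\nu\qquad\text{for }I=(k,b]\text{ and }I=[k,b].
\end{equation}
This is the assumption if $k$ is a contact point. Otherwise let $k_1\le k_2$ be the ends of the component of $[a,b]\cap\{F\ne H\}$ containing $k$. Then $F$ equals $m:=F(k)$ on $[k_1,k_2]$.

If $H(k)>m$, the left integral is at most $\int_{[k_1,b]}(H-m)\,d\nu$. This is non-positive if $k_1$ is a contact point. If it is not, then $k_1=a$ and $H(a)>F(a)$. Lemma~\ref{l:F}(i) then gives $m\ge F_0(a)\ge\lambda$, and the integral equals $\lambda-m\le0$.

If $H(k)<m$, the left integral is at most $\int_{(k_2,b]}(H-m)\,d\nu$. This is non-positive, since $k_2$ is a contact point or $k_2=b$. The right inequality in \eqref{eq:upper} is obtained by exchanging the roles of $a$ and $b$.

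\smallskip\noindent\textsc{Step 2: conclusion.} The two integrals in \eqref{eq:upper} add up to $\lambda-F(k)$. Therefore
\[\int_{\xi>k}(H(\xi)-F(k))\,d\nu(\xi)\le-(F(k)-\lambda)^+,\qquad\int_{k<\xi}(F(\xi)-H(k))\,d\nu(k)\le-(\lambda-F(\xi))^+.\]
It remains to integrate over $\{\xi>k\}$ the inequality
\[H(\xi)-H(k)\le\big[H(\xi)-F(k)\big]+\big[F(\xi)-H(k)\big]+(F(k)-\lambda)^++(\lambda-F(\xi))^+.\qedhere\]
\end{proof}

\section{Entropy measures and boundary traces}\label{s:traces}

\subsection{Process solutions}

We need source terms, and we need weak limits of solutions. As in \cite{EGHM}, the latter are described with an extra variable $\alpha\in(0,1)$.

Let $u,g$ be bounded and measurable on $Q\times(0,1)$, with $0\le u\le1$. Assume that $U=\phi(u)$ does not depend on $\alpha$ and belongs to $L^2(0,T;H^1(\Omega))$. We add $g\psi$ to the first integrand of Definition~\ref{d:sol}(i), $\one_{u>k}\,g\psi$ to that of $\cE^+_k$, and $-\one_{u<k}\,g\psi$ to that of $\cE_k^-$. Integration in $\alpha$ is always understood. If (i)--(iii) then hold, $u$ is a \emph{process solution with source $g$}. No initial condition is imposed. It is a \emph{solution with source $g$} if $u$ and $g$ do not depend on $\alpha$. It is \emph{stationary} if $u$, $g$ and $\lambda$ do not depend on $t$, and we then omit this variable.

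From (i) we get
\begin{equation}\label{eq:diff}
\cE_k^+(\psi)-\cE_k^-(\psi)=-\int_\Sigma(\lambda-H(k))\psi-\int_Q\one_{u=k}\,g\psi.
\end{equation}
The next lemma is Carrillo's computation \cite{C}, carried out up to the boundary. It only uses (i).

\begin{lem}[Parabolic dissipation]\label{l:chain}
Let $\phi^{-1}(z)=[a,b]$ with $a\le b$, and let $\psi\ge0$ be a test function. Then
\begin{align*}
\cE_b^+(\psi)+\int_\Sigma\one_{U>z}(\lambda-H(b))\psi&=\lim_{\eta\to0}\int_Qs_\eta'(U-z)|\nabla U|^2\psi,\\
\cE_a^-(\psi)+\int_\Sigma\one_{U<z}(H(a)-\lambda)\psi&=\lim_{\eta\to0}\int_Qs_\eta'(z-U)|\nabla U|^2\psi.
\end{align*}
The integrals on the right are bounded by $C\|\psi\|_{C^1}$, uniformly in $z$ and $\eta$.
\end{lem}
\begin{proof}
Let $\bar u=\int u\,d\alpha$. Then $\phi(\bar u)=U$ and $\bar u_t\in L^2(0,T;H^1(\Omega)')$. The function $B_\eta(\xi)=\int_b^\xi s_\eta(\phi-z)$ is convex. Applying the convexity inequality to forward and backward time differences gives the usual chain rule \cite{AL},
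\[-\int_0^T\langle\bar u_t,s_\eta(U-z)\psi\rangle=\int_QB_\eta(\bar u)\psi_t.\]
We use $s_\eta(U-z)\psi$ in (i), after subtracting $f(b)$ from the flux. This gives
\begin{multline*}
\int_QB_\eta(\bar u)\psi_t+s_\eta(U-z)\big[(f(u)-f(b)-\nabla U)\cdot\nabla\psi+g\psi\big]+\int_\Sigma s_\eta(U-z)(\lambda-H(b))\psi\\
=\int_Qs_\eta'(U-z)|\nabla U|^2\psi-\int_Q\psi\,\dv\Theta_\eta(U),
\end{multline*}
where $\Theta_\eta(r)=\int_z^rs_\eta'(y-z)\big(f(\phi^{-1}(y))-f(b)\big)dy$. Here we used that $\phi^{-1}$ is single-valued outside $E$ and that $\nabla U=0$ a.e. on $\{U\in E\}$. The functions $\Theta_\eta$ are uniformly bounded. They tend to $0$ uniformly, because $\phi^{-1}(y)\to b$ as $y\downarrow z$. We integrate the last term by parts and let $\eta\to0$, noting that $u>b$ if and only if $U>z$. The second identity is symmetric.
\end{proof}

\subsection{Weak traces}

By (iii), $\cE^\pm_k$ is a Radon measure on $(0,T)\times\overline\Omega$. We denote by $-\Psi^\pm(P,k)$ its density with respect to $\sigma$. Its singular part, which includes its restriction to $Q$, is non-negative. Hence
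\begin{equation}\label{eq:Psi}
\cE_k^\pm\ge-\Psi^\pm(\cdot,k)\,\sigma,\qquad\Psi^\pm\le(F_0-H)^\pm,\qquad\Psi^+-\Psi^-=\lambda-H,
\end{equation}
the last identity coming from \eqref{eq:diff}.

Let $[a,b]$ be a flat interval. Set $\chi(\cdot,\xi)=\int\one_{u>\xi}\,d\alpha$ and $\mathbf a(\xi)=(1,f'(\xi))$. For $a\le k\le l\le b$ the diffusive terms cancel, and
\begin{equation}\label{eq:kin}
(\cE_k^+-\cE_l^+)(\psi)=\int_Q\int_k^l\chi\,\mathbf a(\xi)\cdot\nabla_{t,x}\psi\,d\xi+\int_Q\one_{k<u\le l}\,g\psi.
\end{equation}
Concentrating $\psi$ near the boundary gives $|\Psi^+(k)-\Psi^+(l)|\le C|k-l|$. We therefore choose versions of $\Psi^\pm$ that are Lipschitz continuous in $k\in[a,b]$. For $\zeta\in C^1_c(\R^{1+d})$, let $\zeta_r=\zeta((\cdot-P)/r)$. By differentiation of measures, a.e. $P\in\Sigma$ satisfies
\begin{equation}\label{eq:blow}
r^{-d}\cE_k^+(\zeta_r)\to-\Psi^+(P,k)\int_{\partial\Pi}\zeta\qquad\text{for all }\zeta\text{ and all }k\in[a,b],
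\end{equation}
where $\Pi$ is the open half-space tangent to $Q$ at $P$. Indeed, this holds for a countable dense set of $k$, and it extends to all $k$ by \eqref{eq:kin}.

Let $\rho$ be a continuous probability density with compact support in $\Pi\cap B_1$. Consider the law of $u(P+rY,\alpha)$ under $\rho(Y)\,dY\,d\alpha$. A \emph{trace measure at $P$} is a weak limit of these laws along a sequence $r\to0$, for some such $\rho$. The proof of the next lemma follows the blow-up argument of \cite{V}.

\begin{lem}[Weak traces]\label{l:weak}
For a.e. $P\in\Sigma$, $U$ tends to $U(P)$ in mean at $P$, so that every trace measure $\nu$ is supported in $\phi^{-1}(U(P))$. Moreover, the following holds for every flat interval $[a,b]$, with level $z$, and every $k\in[a,b]$.
\begin{enumerate}
\item If $U(P)\ne z$, then $\Psi^+(k)\le\one_{U(P)>z}(\lambda-H(k))$.
\item If $U(P)=z$, then $c_+:=-\Psi^+(b)$ and $c_-:=-\Psi^-(a)$ are non-negative, and
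\[\Psi^+(k)=\int h(\xi,k)\,d\nu(\xi)-c_+,\quad\Psi^-(k)=\int h(k,\xi)\,d\nu(\xi)-c_-,\quad\lambda=\int H\,d\nu-c_++c_-.\]
\end{enumerate}
\end{lem}
\begin{proof}
Almost every $P$ is a Lebesgue point of the trace of $U$ and satisfies $\int_{Q\cap B_r(P)}|\nabla U|^2=o(r^d)$. Integration in the normal direction gives the first assertion.

Up to a subsequence, $\chi(P+rY,\xi)$ has a weak-$*$ limit $\chi_\infty(Y,\xi)$ on $\Pi\times(0,1)$. We pass to the limit in \eqref{eq:kin} using \eqref{eq:blow}, and we differentiate in $k$. For a.e. $\xi\in(a,b)$ we get
\[\int_\Pi\chi_\infty(Y,\xi)\,\mathbf a(\xi)\cdot\nabla\zeta(Y)\,dY=\partial_k\Psi^+(\xi)\int_{\partial\Pi}\zeta\qquad\text{for all }\zeta.\]
The inward normal component of $\mathbf a(\xi)$ is $H'(\xi)$. If it is not zero, then $\chi_\infty(\cdot,\xi)$ is constant along lines that cross $\partial\Pi$, and its trace is the constant $-\partial_k\Psi^+(\xi)/H'(\xi)$. If it is zero, concentrating $\zeta$ near $\partial\Pi$ gives $\partial_k\Psi^+(\xi)=0$. In both cases $H'\chi_\infty=-\partial_k\Psi^+$ a.e. in $\Pi$. Averaging against $\rho$, we find
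\[\Psi^+(k)=\Psi^+(b)+\int_k^bH'(\xi)\,\nu((\xi,1])\,d\xi.\]
Lemma~\ref{l:chain} gives $\Psi^+(b)\le\one_{U>z}(\lambda-H(b))$ and $\Psi^-(a)\le\one_{U<z}(H(a)-\lambda)$. This proves (i), the sign of $c_\pm$ and the formula for $\Psi^+$. The last identity in \eqref{eq:Psi}, used at $a$ and then at $k$, gives the two other formulas.
\end{proof}

\subsection{From weak to strong boundary inequalities}

We use the following theorem of Panov \cite{P}. Let $\mathbf f$ be a continuous vector-valued function, and let $w$ be a bounded function on an open set. Consider a $C^1$ portion of the boundary, with normal $\mathbf e$ extended continuously. Assume that for every $k$, the divergence of
\[\mathbf q_k(w)=\sgn(w-k)(\mathbf f(w)-\mathbf f(k))\]
is a measure that is locally finite up to this portion. Then there is a bounded measurable function $p$ on the portion such that, for every $k$, $\mathbf q_k(w)\cdot\mathbf e$ has the strong $L^1_{\rm loc}$ trace $\mathbf q_k(p)\cdot\mathbf e$. No nonlinearity condition on $\mathbf f$ is required.

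\begin{pro}[Strong boundary inequalities]\label{p:strong}
Let $u$ be a solution with source $g$. Every sequence $r\to0$ has a subsequence along which the following holds. For a.e. $P\in\Sigma$ such that $\phi^{-1}(U(P))=[a,b]$ is flat, there is $p\in[a,b]$ with
\begin{equation}\label{eq:strongtrace}
\sup_{k\in[0,1]}|H(u\vee k)-H(p\vee k)|\to0\quad\text{in mean at }P.
\end{equation}
For any such $p$, we have $\Psi^+(k)=h(p,k)-c_+$ on $[a,b]$, and
\begin{equation}\label{eq:strong}
H(p)-c_+\le F(p)\le H(p)+c_-.
\end{equation}
\end{pro}
\begin{proof}
By \eqref{eq:kin}, Panov's theorem applies to $w=a\vee(u\wedge b)$ and $\mathbf f(k)=(k,f(k))$. Projecting $p$ on $[a,b]$ does not change the traces. By Fubini's theorem and the continuity of translations, strong traces are attained in mean at a.e. point along a subsequence. This gives \eqref{eq:strongtrace} for $w$, first for countably many $k$ and then uniformly in $k$ by equicontinuity. Since $U\to U(P)$ in mean, also $u-w\to0$ in mean. A diagonal extraction handles all flat intervals.

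By \eqref{eq:strongtrace}, the formulas of Lemma~\ref{l:weak}(ii) hold with $\nu=\delta_p$. Let $\ell=H(p)-c_+=\lambda-c_-$. Then $\ell\le H(p)$, and $\ell\le\lambda\le F_0(a)$ by Definition~\ref{d:sol}(ii). For every $k\in[a,p]$, we get from \eqref{eq:Psi}
\[\ell=\Psi^+(k)+H(k)\le(F_0\vee H)(k).\]
Lemma~\ref{l:F}(iii) gives $\ell\le F(p)$. The other inequality follows in the same way from $\Psi^-$, with $k\in[p,b]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:relax}]
Since $F$ lies between $H$ and $F_0$, the inequalities with $F$ imply those with $F_0$. Conversely, let $u$ be an entropy solution. By \eqref{eq:Psi} and symmetry, it suffices to prove $\Psi^+(k)\le(F-H)^+(k)$ for $k$ in a flat interval $[a,b]$ with level $z$.

Where $U\ne z$, we use Lemma~\ref{l:weak}(i), noting that $U>z$ implies $\lambda\le F_0(b)\le F(k)$. Where $U=z$, we have $\Psi^+(k)\le0$ if $p\le k$, and $\Psi^+(k)\le F(p)-H(k)\le F(k)-H(k)$ if $p>k$.
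\end{proof}

\section{The normal derivative of stationary solutions}\label{s:normal}

We start with a Campanato-type estimate. Let $B_r^+=B_r\cap\{y_d>0\}\subset\R^d$.

\begin{lem}[Decay of the excess]\label{l:camp}
Let $Z\in H^1(B_R^+)$ and $\mathbf b\in L^2(B_R^+)^d$, and let $\mu$ be a finite measure on $\overline{B_R^+}$. Assume that $\int\nabla Z\cdot\nabla\psi=\int\mathbf b\cdot\nabla\psi+\int\psi\,d\mu$ for all $\psi\in C^1_c(B_R)$. Set
\[\omega(r)=\inf_{\mathbf p\perp e_d}\fint_{B_r^+}|\nabla Z-\mathbf p|,\qquad m(r)=\Big(\fint_{B_r^+}|\mathbf b|^2\Big)^{1/2}+r^{1-d}|\mu|(B_r).\]
Then $\sup_{r\le R}\omega\le C(\omega(R)+\sup_{r\le R}m)$. Moreover, if $m(r)\to0$ as $r\to0$, then $\omega(r)\to0$.
\end{lem}
\begin{proof}
Reflect $Z$ evenly across $\{y_d=0\}$. In $B_r$, write $Z=Z_1+Z_2$, where $Z_2$ solves the reflected equation with zero Dirichlet data. The energy estimate and the $W^{1,1}$ estimate for measure data give $\fint_{B_r}|\nabla Z_2|\le Cm(r)$. The function $Z_1$ is harmonic and even. Hence $\nabla Z_1(0)\perp e_d$, and for $\theta\le1/2$ and any $\mathbf p$,
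\[\fint_{B_{\theta r}}|\nabla Z_1-\nabla Z_1(0)|\le C\theta\fint_{B_r}|\nabla Z_1-\mathbf p|.\]
For a small dimensional $\theta$ we obtain $\omega(\theta r)\le\frac12\omega(r)+Cm(r)$. Both conclusions follow by iteration.
\end{proof}

\begin{pro}[Strong trace of the normal derivative]\label{p:normal}
Let $v$ be a stationary process solution with influx $\lambda$. Then $V=\phi(v)$ is continuous on $\Omega\cup\Gamma$, and the following holds.
\begin{enumerate}
\item The averages $\fint_{\Omega\cap B_r(x)}|\nabla V\cdot e(x)|$ are bounded for small $r$, locally uniformly in $x\in\Gamma$.
\item For a.e. $x\in\Gamma$, $\nabla V\cdot e(x)$ tends in mean at $x$ to a number $c$. Moreover $\lambda=\int H\,d\nu-c$ for every trace measure $\nu$.
\item For a.e. $x\in\Gamma$ such that $z=V(x)\in E$, we have $c_\pm=c^\pm$ and
\[\fint_{\Omega\cap B_r(x)}|V(y)-z-c\,e(x)\cdot(y-x)|\,dy+\fint_{\Gamma\cap B_r(x)}|V-z|=o(r).\]
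\end{enumerate}
\end{pro}
\begin{proof}
\textsc{Step 1: flattening.} The function $V$ solves a Neumann problem with bounded data,
\[\int_\Omega\nabla V\cdot\nabla\psi=\int_\Omega f(v)\cdot\nabla\psi+g\psi+\int_{\partial\Omega}\lambda\psi.\]
By the Calder\'on--Zygmund estimates, $V\in W^{1,s}_{\rm loc}(\Omega\cup\Gamma)$ for all $s<\infty$. In particular $V$ is continuous. Fix $s>d$.

Given $x\in\Gamma$, choose coordinates with $x=0$ and $e(x)=e_d$. Flatten $\Gamma=\{y_d=\gamma(y')\}$ by $y\mapsto(y',y_d-\gamma(y'))$. This map preserves $\partial_d$ and replaces the identity matrix by $A(y)=I+O(|y|)$. We include $(I-A)\nabla V$ in the field $\mathbf b$ of Lemma~\ref{l:camp}. Its contribution to $m(r)$ is $O(r^{1-d/s})$, and the same is true with $(V-z)^\pm$ in place of $V$. For $Z=V$ the function $m$ is bounded, which proves (i).

\smallskip\noindent\textsc{Step 2: points where $V(x)\notin E$.} Let $p=\phi^{-1}(V(x))$. Since $V$ is continuous, $v\to p$ and $\lambda\to F_0(x,p)$ essentially uniformly at $x$. Let $c=H(x,p)-F_0(x,p)$ and $Z=V-cy_d$. We subtract $f(p)$ from the flux in the equation. Then $f(v)-f(p)$ and the boundary datum of $Z$ both tend to $0$ at $x$, so $m(r)\to0$. Lemma~\ref{l:camp} gives (ii).

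\smallskip\noindent\textsc{Step 3: points where $V(x)=z\in E$.} Let $[a,b]=\phi^{-1}(z)$. The definition of $\cE_b^+$ reads
\[\int_\Omega\nabla(V-z)^+\cdot\nabla\psi=\int_\Omega\Phi(v,b)\cdot\nabla\psi+\one_{v>b}\,g\psi-\cE_b^+(\psi).\]
By continuity of $V$, $\Phi(v,b)$ tends to $0$ essentially uniformly at $x$. For a.e. such $x$, the measure $\cE_b^+-c_+(x)\sigma$ has total variation $o(r^{d-1})$ in $B_r(x)$. Hence $m(r)\to0$ for $Z=(V-z)^+-c_+(x)y_d$, and so $\omega(r)\to0$.

By the Poincar\'e and trace inequalities, there are affine functions $\ell_r(y')$ such that
\[r\fint_{B_r^+}|\nabla(Z-\ell_r)|+\fint_{B_r^+}|Z-\ell_r|+\fint_{B_r\cap\{y_d=0\}}|Z-\ell_r|=o(r).\]
We may assume that $x$ is a density point of $\Gamma\cap\{V=z\}$. Then $Z$ vanishes on at least half of $B_r\cap\{y_d=0\}$ for small $r$. This forces $\sup_{B_r}|\ell_r|=o(r)$, so the last estimate holds with $\ell_r=0$.

The same argument applies to $(V-z)^--c_-(x)y_d$, using $\cE_a^-$. Since $(V-z)^+\wedge(V-z)^-=0$, we get $c_+\wedge c_-=0$. This proves (iii) with $c=c_+-c_-$. Statement (ii) then follows from Lemma~\ref{l:weak}(ii).
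\end{proof}

\section{Kato's inequality up to the boundary}\label{s:kato}

Let $u$ be a process solution with source $g$ and influx $\lambda$. Let $v$ be a stationary process solution with source $\tilde g$ and influx $\tilde\lambda$, and let $V=\phi(v)$. The extra variables of $u$ and $v$ are integrated independently. The symbols $\cE_k^\pm$, $\Psi^\pm$ and $c_\pm$ refer to $u$, while $c$ is the normal derivative of $V$ given by Proposition~\ref{p:normal}. For $\tau>0$ we set
\[\cK(\psi)=\int_Q(u-v)^+\psi_t+\big[\Phi(u,v)-\nabla(U-V)^+\big]\cdot\nabla\psi+\frac{(u-v+\tau(g-\tilde g))^+-(u-v)^+}{\tau}\,\psi.\]

\begin{pro}[Kato's inequality]\label{p:kato}
We have $\cK(\psi)\ge0$ for all test functions $\psi\ge0$ in each of the following two cases.
\begin{enumerate}[label=(\alph*)]
\item $u$ and $v$ are copies of the same stationary process solution. Moreover, for a.e. $x\in\Gamma$, $\Psi^\pm(x,k)\le0$ at all contact points $k$ of all flat intervals.
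\item $u$ and $v$ are solutions, that is, they do not depend on the extra variable.
\end{enumerate}
\end{pro}
\begin{proof}
All fluxes belong to $L^2$, so $\cK(\psi(1-\omega_j))\to\cK(\psi)$ with $\omega_j$ as in (A1). By a partition of unity, we may assume that $\psi$ is supported in space in a small neighbourhood of a point $\bar x\in\Omega\cup\Gamma$.

\smallskip\noindent\textsc{Step 1: doubling the space variable.} Let $\rho_\delta=\delta^{-d}\rho(\cdot/\delta)$ be a mollifier. If $\bar x\in\Gamma$, we take $\rho$ supported in $B_{1/4}(e(\bar x)/2)$. Then $\Xi(t,x,y)=\psi(t,x)\rho_\delta(y-x)$ is compactly supported in $y\in\Omega$ for small $\delta$. For $P\in\Sigma$, define
\[B(P,k)=\begin{cases}\Psi^+(P,k)&\text{if }\phi(k)=U(P)\in E,\\ \one_{U(P)>\phi(k)}\big(\lambda(P)-H(k)\big)&\text{otherwise.}\end{cases}\]
By \eqref{eq:Psi} and Lemma~\ref{l:weak}(i), we have $\cE_k^++B(\cdot,k)\sigma\ge0$ if $\phi(k)\in E$. If $\phi(k)\notin E$, this measure is given by Lemma~\ref{l:chain}. We apply this with $k=v(y)$ and the test function $\Xi(\cdot,\cdot,y)$.

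For $v$ we use the functional of type $\cE^-_k$, with $k=u(t,x)$ and the test function $\Xi(t,x,\cdot)$. It has no boundary term. We apply Lemma~\ref{l:chain} if $U(t,x)\notin E$, and the entropy inequality otherwise. Then we integrate and add. With $M=(U(t,x)-V(y))^+$, we obtain
\begin{multline*}
\int_{Q\times\Omega}\big[(u-v)^+\psi_t+\Phi(u,v)\cdot\nabla\psi\big]\rho_\delta+\one_{u>v}(g-\tilde g)\Xi-\nabla_xM\cdot\nabla_x\Xi-\nabla_yM\cdot\nabla_y\Xi+\int_{\Sigma\times\Omega}B(\cdot,v)\Xi\\
\ge\lim_{\eta\to0}2\int_{Q\times\Omega}s_\eta'(U-V)\,\nabla U\cdot\nabla V\,\Xi=:2N.
\end{multline*}
Here we used dominated convergence, the bound $|\nabla U|^2+|\nabla V|^2\ge2\nabla U\cdot\nabla V$, and the fact that $\nabla U\cdot\nabla V=0$ a.e. where $U\in E$ or $V\in E$. Integration by parts in $y$, or in $x$, gives two expressions for $N$:
\[N=\int_{Q\times\Omega}\nabla_xM\cdot\nabla_y\Xi=\int_{Q\times\Omega}\nabla_yM\cdot\nabla_x\Xi-\int_{\Sigma\times\Omega}\one_{U>V}\nabla V(y)\cdot e(x)\,\Xi.\]
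We use each of them once. The diffusive terms then add up to $-(\nabla_xM+\nabla_yM)\cdot\nabla\psi\,\rho_\delta$. The boundary terms add up to $\int_\Sigma\beta_\delta\psi$, where for $P=(t,x)$
\[\beta_\delta(P)=\int_\Omega\Big[B(P,v(y))+\one_{U(P)>V(y)}\nabla V(y)\cdot e(x)\Big]\rho_\delta(y-x)\,dy.\]

By convexity, $\one_{u>v}(g-\tilde g)$ is at most the difference quotient in $\cK$. With this replacement, the volume terms converge to $\cK(\psi)$ by continuity of translations in $L^1$ and $H^1$. The functions $\beta_\delta$ are uniformly bounded from above, by \eqref{eq:Psi} and Proposition~\ref{p:normal}(i). Fatou's lemma gives, along a sequence $\delta\to0$,
\[\cK(\psi)+\int_\Sigma\beta\psi\ge0,\qquad\beta:=(\limsup\beta_\delta)^+.\]
If $\bar x\in\Omega$, the proof is complete. Otherwise $\cK$ is, near $\bar x$, a Radon measure whose singular part with respect to $\sigma$ is non-negative. We write its density as $-\vartheta$, so that $\vartheta\le\beta$. It remains to prove that $\vartheta\le0$ a.e.

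\smallskip\noindent\textsc{Step 2: points where $\beta$ vanishes.} We use the continuity of $V$ and Proposition~\ref{p:normal} at a typical point $P=(t,x)$.
\begin{itemize}
\item If $U(P)<V(x)$, then $\beta_\delta=0$ for small $\delta$.
\item If $U(P)>V(x)$, then $\beta_\delta\to\lambda-\tilde\lambda$. This is non-positive by Definition~\ref{d:sol}(ii).
\item If $U(P)=V(x)\notin E$, then $\lambda=\tilde\lambda$. The bracket in $\beta_\delta$ is at most $|\tilde\lambda-H(v)+\nabla V\cdot e|$, which tends to $0$ in mean.
\item If $U(P)=V(x)=z\in E$ and $c>0$, then $\{V\le z\}$ is negligible at $x$. Hence $\beta_\delta\to0$.
\end{itemize}
From now on, $U(P)=V(x)=z\in E$, $\phi^{-1}(z)=[a,b]$ and $c\le0$. If $c<0$, then $\{V\ge z\}$ is negligible at $x$, and $v\to a$ in mean.

\smallskip\noindent\textsc{Step 3: end of the proof in case (a).} Here $\lambda=\tilde\lambda$. If $c<0$, then $\beta_\delta\to\lambda-H(a)+c=0$.

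If $c=0$, then $c_\pm=0$ and the gradient term in $\beta_\delta$ tends to $0$. Take any subsequence along which the law of $v(y)$ under $\rho_\delta(y-x)\,dy\,d\alpha$ converges. Its limit $\nu$ is a trace measure. By Lemma~\ref{l:weak}(ii),
\[B(P,k)=\int h(\xi,k)\,d\nu(\xi)\ \text{ on }[a,b],\qquad\lambda=\int H\,d\nu.\]
In particular $B(P,a)=\lambda-H(a)$ and $B(P,b)=0$, so $B(P,\cdot)$ is continuous on $[0,1]$. Therefore $\beta_\delta\to\iint h\,d\nu\,d\nu$. The assumptions of Lemma~\ref{l:measure} hold by (a), Lemma~\ref{l:weak}(ii) and Definition~\ref{d:sol}(ii). Hence this limit is non-positive, and $\beta(P)=0$.

\smallskip\noindent\textsc{Step 4: a blow-up in case (b).} Now $\beta$ may be positive, and we estimate $\vartheta$ directly. Let $p$ and $\tilde p$ be given by Proposition~\ref{p:strong} for $u$ and $v$, along a common sequence $r\to0$. If $c<0$, we take $\tilde p=a$. By \eqref{eq:strong} and Proposition~\ref{p:normal}(iii),
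\begin{equation}\label{eq:two}
H(p)-c_+\le F(p),\qquad F(\tilde p)\le H(\tilde p)+|c|.
\end{equation}

Choose coordinates with $P=0$ and $e=e_d$. For $0<\kappa<1/2$, let $\zeta(t,y)=\zeta_0(t,y')\theta(y_d/\kappa)$. Here $\zeta_0$ is a smooth probability density supported in $B_{1/2}$. The function $\theta\in C^2_c(-1,1)$ is non-negative, convex on $[0,1)$, and $\theta(0)=1$. For a.e. $P$, differentiation of measures and \eqref{eq:blow} give
\[\Psi^+(\tilde p)-\vartheta=\lim_{r\to0}r^{-d}\big(\cK-\cE^+_{\tilde p}\big)(\zeta_r).\]

On the right, the source terms are $O(r)$. The time derivative and the tangential convective terms are $O(\kappa)$. The normal convective term contains
\[h(u,v)-h(u,\tilde p)=\big[H(u\vee v)-H(u\vee\tilde p)\big]-\big[H(v)-H(\tilde p)\big],\]
which tends to $0$ in mean by \eqref{eq:strongtrace} for $v$.

The diffusive term is $-r^{-d}\int_Q\nabla D\cdot\nabla\zeta_r$, where $D=(U-V)^+-(U-z)^+$. This function satisfies
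\[|D|\le|V-z|,\qquad D\ge\one_{U\ge z}(V-z)^--(V-z)^+.\]
We integrate by parts and use Proposition~\ref{p:normal}(iii). The boundary term tends to $0$, and the tangential Laplacian of $\zeta$ contributes $O(\kappa^2)+o(1)$. Since $\theta''\ge0$ on $[0,1)$, the remaining term is at least
\[|c|\int_{y_d>0}\one_{U(rt,ry)\ge z}\ \zeta_0(t,y')\,\frac{y_d}{\kappa^2}\,\theta''\Big(\frac{y_d}\kappa\Big)dt\,dy-o(1).\]
The weight multiplying the indicator function is non-negative and has integral $\theta(0)=1$. Letting $r\to0$ and then $\kappa\to0$, we conclude that
\begin{equation}\label{eq:theta}
\vartheta\le\Psi^+(\tilde p),\qquad\text{and}\qquad\vartheta\le\Psi^+(\tilde p)-|c|\quad\text{if }\{U<z\}\text{ is negligible at }P
\end{equation}
along the chosen sequence.

\smallskip\noindent\textsc{Step 5: end of the proof in case (b).} If $\Psi^+(\tilde p)\le0$, we are done. Otherwise $h(p,\tilde p)>c_+\ge0$, so $p>\tilde p$ and $H(p)>H(\tilde p)$. By \eqref{eq:two} and the monotonicity of $F$,
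\[\Psi^+(\tilde p)-|c|=\big(H(p)-c_+\big)-\big(H(\tilde p)+|c|\big)\le F(p)-F(\tilde p)\le0.\]
Hence $c<0$ and $\tilde p=a$. On $\{U<z\}$ we have $H(u\vee a)=H(a)<H(p)$. This set is therefore negligible by \eqref{eq:strongtrace}, and \eqref{eq:theta} gives $\vartheta\le0$.
\end{proof}

In case (b), take $\psi$ depending on $t$ only. This gives, in $\mathcal D'(0,T)$ and for every $\tau>0$,
\begin{equation}\label{eq:contr}
\tau\frac d{dt}\int_\Omega(u-v)^\pm+\int_\Omega(u-v)^\pm\le\int_\Omega\big(u-v+\tau(g-\tilde g)\big)^\pm.
\end{equation}
The version with negative parts follows from the change of unknown $u\mapsto1-u$, which preserves the form of our assumptions.

\section{Existence, uniqueness and vanishing viscosity}\label{s:wp}

In this section $\|\cdot\|$ is the norm of $L^1(\Omega)$.

\subsection{The stationary problem}

\begin{pro}[The resolvent]\label{p:stat}
For $w\in X$ and $\tau>0$, there is a unique stationary solution $v=:J_\tau w$ with source $(w-v)/\tau$. It satisfies
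\[\|(J_\tau w-J_\tau\hat w)^+\|\le\|(w-\hat w)^+\|,\qquad\lim_{\tau\to0}\|J_\tau w-w\|=0.\]
If $J^\eps_\tau$ denotes the same map for $\phi_\eps$, then $\|J_\tau^\eps w-J_\tau w\|\to0$ as $\eps\to0$.
\end{pro}
\begin{proof}
Uniqueness and the first inequality follow from \eqref{eq:contr}.

\smallskip\noindent\textsc{Step 1: viscous solutions and their weak limit.} Extend $f$, $\phi$ and $F_0$ by constants outside $[0,1]$. We look for $V_\eps\in H^1(\Omega)$ such that $v_\eps=\phi_\eps^{-1}(V_\eps)$ satisfies
\begin{equation}\label{eq:visc}
\int_\Omega(f(v_\eps)-\nabla V_\eps)\cdot\nabla\psi+\frac{w-v_\eps}\tau\,\psi+\int_{\partial\Omega}F_0(x,v_\eps)\psi=0\qquad\text{for all }\psi\in H^1(\Omega).
\end{equation}
The function $\phi_\eps^{-1}(r)-r/\eps$ is bounded. So this is a coercive linear problem with bounded continuous nonlinear terms, and Schauder's theorem gives a solution. Testing with $(V_\eps-\phi_\eps(1))^+$ and $(\phi_\eps(0)-V_\eps)^+$ and using (A3), we get $0\le v_\eps\le1$. Testing with $V_\eps$ bounds $V_\eps$ in $H^1$, uniformly in $\eps$. By Lemma~\ref{l:chain} and the monotonicity of $F_0$, $v_\eps$ satisfies Definition~\ref{d:sol}(iii). Thus $v_\eps=J^\eps_\tau w$.

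Along a subsequence, $V_\eps\to V$ weakly in $H^1$ and strongly in $L^2(\Omega)$ and $L^2(\partial\Omega)$. We may also assume that $F_0(x,v_\eps)$ converges weakly-$*$ on $\partial\Omega$ to some $\lambda$, and that $v_\eps$ generates a Young measure. We represent the latter by its quantile function $v(x,\alpha)$, so that $\phi(v)=V$.

The distance from the trace of $v_\eps$ to $\phi^{-1}(V)$ tends to $0$ in measure. Hence $\lambda$ belongs to the interval $F_0(x,\phi^{-1}(V))$. Equation \eqref{eq:visc} passes to the limit. So do the entropy inequalities for every $k$ such that $\{v=k\}$ has measure zero. They extend to all $k$ by one-sided limits. Thus $v$ is a stationary process solution with source $(w-v)/\tau$.

\smallskip\noindent\textsc{Step 2: boundary layers as barriers.} Let $[a,b]$ be a flat interval with level $z$, and let $a\le k\le k^*\le b$. We claim that the function $\Psi^+$ of $v$ satisfies
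\begin{equation}\label{eq:layer}
\Psi^+(k)+H(k)\le F_0(k^*)\vee G(k^*,k)\qquad\text{a.e. on }\Gamma.
\end{equation}
For $k^*=k$ this is \eqref{eq:Psi}. For $k^*>k$, we compare $v_\eps$ with a viscous profile, in the spirit of \cite{AKR}.

Fix $x_0\in\Gamma$, write $H_0=H(x_0,\cdot)$, and let $\Lambda>F_0(x_0,k^*)\vee\max_{[k,k^*]}H_0$. The solution of
\[K'=H_0(K)-\Lambda,\qquad K(0)=k^*,\]
decreases and reaches $k$ at some $L<\infty$. We set $K=k$ beyond $L$. Let $\mathsf d$ be the distance to $\partial\Omega$, which is $C^2$ in $\overline\Omega$ near $x_0$, and let $K_\eps=K(\mathsf d/\eps)$. Since $\phi_\eps(K_\eps)=z+\eps K_\eps$, the total flux of $K_\eps$ is $\mathbf j_\eps=f(K_\eps)-K'(\mathsf d/\eps)\nabla\mathsf d$. In the layer $\{0<\mathsf d<\eps L\}$,
\[\dv\mathbf j_\eps=\eps^{-1}(f\circ K)'(\mathsf d/\eps)\cdot(\nabla\mathsf d-e(x_0))-K'(\mathsf d/\eps)\Delta\mathsf d.\]
Outside the layer $\mathbf j_\eps$ is constant, and across $\{\mathsf d=\eps L\}$ it has a jump of size $\Lambda-H_0(k)$. For $\psi\ge0$ of class $C^1$ and supported near $x_0$, this gives
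\[\limsup_{\eps\to0}\int_\Omega\psi\,d|\dv\mathbf j_\eps|\le\int_\Gamma\psi\,\Big(\Lambda-H_0(k)+\operatorname{Lip}(f)\,|e-e(x_0)|\Big).\]
On $\Gamma$ near $x_0$, we also have $\mathbf j_\eps\cdot e=\Lambda+H(x,k^*)-H_0(k^*)\ge F_0(x,k^*)$.

Subtract Green's formula for $\mathbf j_\eps$ from \eqref{eq:visc}, and test with $s_\eta(Z_\eps)\psi$, where $Z_\eps=V_\eps-\phi_\eps(K_\eps)$. The boundary term is non-positive, because $F_0$ is non-increasing. Since $f\circ\phi_\eps^{-1}$ is Lipschitz continuous, the convective term containing $s_\eta'$ is at most $C_\eps\int_{0<Z_\eps<\eta}|\nabla Z_\eps|$, which tends to $0$ with $\eta$. Hence
\[\int_\Omega\big[\Phi(v_\eps,K_\eps)-\nabla Z_\eps^+\big]\cdot\nabla\psi+\frac1\tau\int_\Omega\psi+\int_\Omega\psi\,d|\dv\mathbf j_\eps|\ge0.\]
As $\eps\to0$, $K_\eps\to k$ pointwise and $Z_\eps^+\to(V-z)^+$ weakly in $H^1$ near $x_0$. We pass to the limit and take densities with respect to $\sigma$. This gives
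\[\Psi^+(x,k)\le\Lambda-H_0(k)+\operatorname{Lip}(f)\,|e(x)-e(x_0)|\qquad\text{for a.e. }x\text{ near }x_0.\]
As $x_0$ and $\Lambda$ are arbitrary, a countable covering of $\Gamma$ yields \eqref{eq:layer}.

\smallskip\noindent\textsc{Step 3: compactness.} Both sides of \eqref{eq:layer} are continuous in $(k,k^*)$, so the exceptional null set can be chosen independent of them. Lemma~\ref{l:F}(ii) then gives $\Psi^+(k)\le0$ at every contact point. Symmetrically, $\Psi^-(k)\le0$ there. We can thus apply Proposition~\ref{p:kato}(a), with $\psi$ depending on $t$ only. Since $u-v+\tau(g-\tilde g)=0$ in this case, we get
\[\int_\Omega\int_0^1\int_0^1\big(v(x,\alpha)-v(x,\alpha')\big)^+d\alpha\,d\alpha'\,dx\le0.\]
So $v$ does not depend on $\alpha$, and $v_\eps\to v$ in $L^1$. By uniqueness, the whole family converges.

\smallskip\noindent\textsc{Step 4: the limit $\tau\to0$.} For $0\le\psi\in C_c^2(\Omega)$, the entropy inequalities give
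\[\int_\Omega|J_\tau w-k|\psi\le\int_\Omega|w-k|\psi+C_\psi\tau.\]
Every weak-$*$ limit of $|J_\tau w-w|$ is therefore at most $2|w-k|$ for all rational $k\in[0,1]$. Hence it vanishes.
\end{proof}

\subsection{The evolution problem}

The remaining arguments belong to nonlinear semigroup theory \cite{Be,CL,K}. We give the uniqueness proof in full, because entropy solutions are not assumed to be continuous in time.

\begin{proof}[Proof of Theorem~\ref{t:main}]
\textsc{Step 1: existence.} Let $A$ be the set of pairs $(v,g)$ such that $v$ is a stationary solution with source $g$. By \eqref{eq:contr}, $A$ is an accretive operator in $L^1(\Omega)$. By Proposition~\ref{p:stat}, the closure of its domain is $X$, and $X$ is contained in the range of $I+\tau A$ for all $\tau>0$. The Crandall--Liggett theorem \cite{CL} then states that $u_\tau(t)=J_\tau^{\lceil t/\tau\rceil}u_0$ converges in $L^1$, uniformly on $[0,T]$, to a continuous function $u$ with $u(0)=u_0$. The contraction inequality passes from $J_\tau$ to $u$.

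We check that $u$ is an entropy solution. Write $u_n=J_\tau^nu_0$. Test the equation of $u_n$ with $\phi(u_n)$ and sum over $n$. Since the primitive of $\phi$ is convex, this bounds $\phi(u_\tau)$ in $L^2(0,T;H^1)$. So $\phi(u_\tau)\to\phi(u)$ weakly in that space and strongly in $L^2(Q)$. By interpolation, the traces converge in $L^2(\Sigma)$. Conditions (i) and (ii) pass to the limit as in Step~1 of the previous proof. So does (iii), thanks to
\[\one_{u_n>k}(u_{n-1}-u_n)\le(u_{n-1}-k)^+-(u_n-k)^+\]
and the analogous inequality for negative parts.

\smallskip\noindent\textsc{Step 2: uniqueness.} Let $u$ be any entropy solution. For $s,\tau>0$, set
\[v_0=J_su_0,\qquad v_n=J_\tau^nv_0,\qquad M=\|u_0-v_0\|/s,\qquad y_n(t)=\|u(t)-v_n\|.\]
The source of $v_0$ has norm $M$. From \eqref{eq:contr} we get $\|v_1-v_0\|\le\tau M$, and therefore $\|v_n-v_0\|\le n\tau M$. We also get, in $\mathcal D'(0,T)$,
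\[y_0'\le M,\qquad\tau y_n'+y_n\le y_{n-1}\quad(n\ge1).\]
The functions $\pi_n(t)=(t-n\tau)^2+\tau t$ satisfy $\tau\pi_n'+\pi_n=\pi_{n-1}$. By concavity, $\tau(\sqrt{\pi_n})'+\sqrt{\pi_n}\ge\sqrt{\pi_{n-1}}$. Moreover $\sqrt{\pi_0(t)}\ge t$ and $\sqrt{\pi_n(0)}=n\tau$. Induction on $n$ gives, for a.e. $t$,
\begin{equation}\label{eq:euler}
\|u(t)-J_\tau^nJ_su_0\|\le\|u_0-J_su_0\|\Big(1+\frac1s\sqrt{(t-n\tau)^2+\tau t}\Big).
\end{equation}
Take $n=\lceil t/\tau\rceil$, and let $\tau\to0$ and then $s\to0$ along sequences. The right-hand side tends to $0$, so $u(t)$ is determined by $u_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:vv}]
Estimate \eqref{eq:euler} holds for $u$, and also for $u^\eps$ with $J^\eps$ in place of $J$. By Proposition~\ref{p:stat}, $(J_\tau^\eps)^nJ_s^\eps u_0\to J_\tau^nJ_su_0$ for each $n$. Therefore
\[\limsup_{\eps\to0}\ \sup_{t\le T}\|u^\eps(t)-u(t)\|\le2\|u_0-J_su_0\|\Big(1+\frac1s\sqrt{\tau^2+\tau T}\Big).\]
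We let $\tau\to0$ and then $s\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:zero}]
Assumption (A3) holds with $F_0=0$. The solution given by Theorem~\ref{t:main} satisfies the stated inequalities, as one sees by adding the two inequalities in (iii) and using its continuity at $t=0$.

Conversely, let $u$ satisfy them. The choices $k=0$ and $k=1$ give (i) with $\lambda=0$, and (ii) is then obvious. By assumption and by \eqref{eq:diff},
\[\cE_k^++\cE_k^-\ge-|H(k)|\sigma,\qquad\cE_k^+-\cE_k^-=H(k)\sigma.\]
Adding and subtracting these relations gives (iii). Finally, the inequalities imply
\[\operatorname*{ess\,lim\,sup}_{t\to0}\int_\Omega|u(t)-k|\psi\le\int_\Omega|u_0-k|\psi\qquad\text{for }0\le\psi\in C_c^2(\Omega).\]
This gives the initial condition, as in Step~4 of the proof of Proposition~\ref{p:stat}. So $u$ is the entropy solution.
\end{proof}

\end{document}
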